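\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ex}{\mathrm{ex}}

\title{Intervals and complete partitions of $K_{t,s}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(r,H)$ be the least $k$ such that the vertices of some $H$-free graph can be divided into $r$ parts of size at most $k$, every two of which are joined by an edge. We give a short proof of the bounds of Byrne, Tait, and Timmons on $f(r,K_{2,d+1})$ and $f(r,K_{t,(t-1)!+1})$. Each part in our construction consists of an interval in a cyclic group and a dilate of that interval. By using more dilates we also show that $f(r,K_{2,d+1})=(1+o(1))(r/d)^{1/3}$, which answers one of their questions.
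\end{abstract}

\section{Introduction}

An \emph{$(r,k)$-graph} is a graph whose vertices are divided into $r$ parts of size at most $k$ so that every two parts are joined by an edge. For a graph $H$, write $f(r,H)$ for the least $k$ such that some $(r,k)$-graph has no subgraph isomorphic to $H$. Counting the edges of such a graph gives
\begin{equation}\label{trivial}
\binom{r}{2}\le \ex(rk,H),
\end{equation}
where $\ex$ denotes the Tur\'an number.

Axenovich and Martin \cite{AM} conjectured that (\ref{trivial}) determines the order of magnitude of $f(r,H)$ for every bipartite $H$ containing a cycle. They proved this for $C_4$, and they used a random partition to prove it up to a logarithmic factor whenever $\ex(n,H)=\Theta(n^{\eta})$. Taranchuk and Timmons \cite{TT} later found the asymptotic formula $f(r,C_4)=(1+o(1))r^{1/3}$. For larger complete bipartite graphs, the main theorem of \cite{BTT} is as follows.

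\begin{theorem}[Byrne, Tait, Timmons \cite{BTT}]\label{btt}
(a) If $d\ge 3$, then
\[
(1-o(1))\left(\frac rd\right)^{1/3}\le f(r,K_{2,d+1})\le
\frac{2+o(1)}{(1-1.5d^{-1/2})^{5/3}}\left(\frac rd\right)^{1/3}.
\]
(b) If $t\ge 3$, then
\[
(1-o(1))\left(\frac{r}{(t-1)!-t+2}\right)^{1/(2t-1)}\le f(r,K_{t,(t-1)!+1})\le (2+o(1))r^{1/(2t-1)}.
\]
\end{theorem}

We have corrected one constant. The arXiv version of \cite{BTT} prints $(t-1)!-t$ in the lower bound of (b), a quantity that is negative for $t=3$. The proof given there substitutes F\"uredi's bound into (\ref{trivial}), and this yields $(t-1)!-t+2$, as we check in Section \ref{elementary}. We treat the difference as a misprint and do not claim the lower bound with the printed constant.

We will prove both parts at once, in the following form.

\begin{theorem}\label{main}
Fix integers $t\ge2$ and $d\ge1$, and let $s=(t-1)!\,d^{t-1}+1$. Then
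\[
(1-o(1))\left(\frac{r}{s-t+1}\right)^{1/(2t-1)}\le f(r,K_{t,s})\le
(2+o(1))\left(\frac{r}{d^{t-1}}\right)^{1/(2t-1)}.
\]
\end{theorem}

The case $d=1$ contains Theorem \ref{btt}(b). The case $t=2$ gives Theorem \ref{btt}(a) for all $d\ge 1$, without the factor $(1-1.5d^{-1/2})^{-5/3}$.

The only earlier proof of Theorem \ref{btt} that we know of is the one in \cite{BTT}. We use the same graph, a quotient of the projective norm graph \cite{ARS,Furedi1}. As in \cite{AM,BTT}, each part is formed from one set on each side of a bipartition. Two changes account for the simplification.

First, the parts in \cite{BTT} come from a subgroup of a cyclic group of order $m=(q-1)/d$, so $m$ needs a divisor close to $\sqrt m$. This is arranged by taking $q$ to be a square and, in (a), by replacing $d$ with a number of the form $D(D+1)$ and solving a system of congruences. We use intervals instead of subgroups. Two parts are then joined because of base $k$ expansion, and no factorization of $m$ is needed.

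Second, the norm graph leaves a few pairs of parts unjoined. In \cite{BTT} these are repaired with new vertices supplied by the probabilistic theorem of \cite{AM}. We add an explicit matching inside one side of the bipartition, which cannot create a $4$-cycle.

Our proof quotes three standard results, all of which are also used in \cite{BTT}: F\"uredi's upper bound on $\ex(n,K_{t,s})$, the Koll\'ar--R\'onyai--Szab\'o bound for norm equations, and the prime number theorem for arithmetic progressions. None of them concerns partitions.

Intervals are flexible enough that one more lemma removes the factor $2$. This result is not needed for Theorems \ref{btt} and \ref{main}.

\begin{theorem}\label{sharp}
With $t$, $d$, and $s$ as in Theorem \ref{main},
\[
f(r,K_{t,s})\le(1+o(1))\left(\frac{r}{d^{t-1}}\right)^{1/(2t-1)}.
\]
In particular, $f(r,K_{2,d+1})=(1+o(1))(r/d)^{1/3}$ for every $d\ge1$, and $f(r,K_{3,3})=(1+o(1))r^{1/5}$.
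\end{theorem}

The formula for $K_{2,d+1}$ was suggested in the last section of \cite{BTT}.

Section \ref{elementary} contains the lower bound. The upper bounds are proved in Section \ref{proofs}, and Section \ref{conclusion} discusses what remains open.

\section{Elementary Bounds}\label{elementary}

From now on $t$, $d$, and $s$ are as in Theorem \ref{main}, and $H=K_{t,s}$. We write $a\sim b$ for $a=(1+o(1))b$. Deleting parts shows that $f(r,H)$ is nondecreasing in $r$.

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Since $s\ge t\ge 2$, F\"uredi's bound \cite{Furedi2} (see also \cite{Nikiforov}) states that
\[
\ex(n,K_{t,s})\le \left(\tfrac12+o(1)\right)(s-t+1)^{1/t}n^{2-1/t}.
\]
With $k=f(r,H)$, inequality (\ref{trivial}) gives $r^2\le(1+o(1))(s-t+1)^{1/t}(rk)^{2-1/t}$. Raising to the power $t$, we obtain $r\le(1+o(1))(s-t+1)k^{2t-1}$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{sharp}}\label{proofs}

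\subsection{The norm graph}

Let $q=dm+1$ be a prime, let $F=\F_{q^{t-1}}$, and let $N(x)=x^{1+q+\dots+q^{t-2}}$ be the norm from $F$ to $\F_q$. The following fact is trivial for $t=2$, where $N(x)=x$.

\begin{lemma}[Koll\'ar, R\'onyai, Szab\'o \cite{KRS}]\label{krs}
If $c_1,\dots,c_{t-1}\in F$ are distinct and $\beta_1,\dots,\beta_{t-1}\in\F_q$, then at most $(t-1)!$ elements $z\in F$ satisfy $N(z+c_i)=\beta_i$ for all $i$.
\end{lemma}

Fix a generator $\theta$ of $\F_q^*$, and define a homomorphism $\lambda:F^*\to\Z_m$ by
\[
\lambda(x)=\log_\theta N(x) \bmod m.
\]
A given value of $\lambda(x)$ leaves $d$ possibilities for $N(x)$. Let $\cB$ be the bipartite graph whose sides $\cP$ and $\cL$ are copies of $F\times\Z_m$, where $(x,a)_{\cP}$ is adjacent to $(y,b)_{\cL}$ exactly when
\begin{equation}\label{adjacency}
x+y\ne0\quad\text{and}\quad a+b=\lambda(x+y).
\end{equation}
The next lemma is known, and the argument is that of Alon, R\'onyai, and Szab\'o \cite{ARS}.

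\begin{lemma}\label{free}
The graph $\cB$ is $H$-free.
\end{lemma}

\begin{proof}
By symmetry it suffices to show that $t$ distinct vertices $(x_i,a_i)_{\cP}$ have fewer than $s$ common neighbors. Let $(y,b)_{\cL}$ be a common neighbor. The $x_i$ are distinct, since $a_i=\lambda(x_i+y)-b$. Put $z=1/(x_t+y)$ and $c_i=1/(x_i-x_t)$ for $i<t$. Then
\[
z+c_i=\frac{x_i+y}{(x_t+y)(x_i-x_t)},\quad\text{so}\quad
\lambda(z+c_i)=a_i-a_t-\lambda(x_i-x_t).
\]
This leaves $d$ possibilities for each $N(z+c_i)$. By Lemma \ref{krs} there are at most $(t-1)!\,d^{t-1}=s-1$ possibilities for $z$, and $z$ determines $y$ and $b$.
\end{proof}

\subsection{A partition from intervals}

\begin{proposition}\label{partition}
Let $q=dm+1$ be a prime. If $k$ is an integer coprime to $m$ with $\sqrt m\le k\le m$, then
\[
f\left(q^{t-1}\lfloor m/k\rfloor,H\right)\le 2k.
\]
\end{proposition}

\begin{proof}
For $x\in F$ and $0\le i<\lfloor m/k\rfloor$, let $I_i=\{ik,ik+1,\dots,ik+k-1\}$ and
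\[
V_{x,i}=\{(x,a)_{\cP}:a\in I_i\}\cup\{(-x,ka)_{\cL}:a\in I_i\}.
\]
The intervals $I_i$ are disjoint in $\Z_m$ and $k$ is invertible modulo $m$, so the $V_{x,i}$ are disjoint sets of size $2k$. They will be our parts, and we delete all other vertices of $\cB$.

Consider $V_{x,i}$ and $V_{y,j}$ with $x\ne y$. By base $k$ expansion, the numbers $a+kb$ with $a\in I_i$ and $b\in I_j$ are $k^2\ge m$ consecutive integers. One of them is congruent to $\lambda(x-y)$ modulo $m$, and then $(x,a)_{\cP}\in V_{x,i}$ is adjacent to $(-y,kb)_{\cL}\in V_{y,j}$.

It remains to join $V_{x,i}$ to $V_{x,j}$ for $i<j$. Since $i,j<\lfloor m/k\rfloor\le k$, we can do so by adding an edge between
\[
(x,ik+j)_{\cP}\in V_{x,i}\quad\text{and}\quad(x,jk+i)_{\cP}\in V_{x,j}.
\]
The new edges form a matching inside $\cP$. A $4$-cycle crosses between $\cP$ and $\cL$ an even number of times, so if it has one new edge then it has a second. These two edges are disjoint, so the whole cycle lies in $\cP$, which is impossible because $\cP$ spans only a matching. Thus no new edge is in a $4$-cycle. Every edge of $H$ is in a $4$-cycle, so by Lemma \ref{free} the graph is still $H$-free.
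\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Fix $\epsilon>0$, let $r\to\infty$, and put $\kappa=(r/d^{t-1})^{1/(2t-1)}$. By the prime number theorem for arithmetic progressions, the least prime greater than $X$ that is $1$ modulo $d$ is $(1+o(1))X$. Hence there is a prime $q=dm+1$ with $\sqrt m\sim(1+\epsilon)\kappa$. For any integer $k\sim\sqrt m$,
\begin{equation}\label{count}
q^{t-1}\lfloor m/k\rfloor\sim d^{t-1}m^{t-1/2}\sim(1+\epsilon)^{2t-1}r,
\end{equation}
so the left side exceeds $r$ when $r$ is large. The two smallest primes greater than $\sqrt m$ cannot both divide $m$. Let $k$ be one that does not. Then $k\sim\sqrt m$, and Proposition \ref{partition} gives $f(r,H)\le2k\sim2(1+\epsilon)\kappa$. Since $\epsilon$ was arbitrary, the bound follows.
\end{proof}

This completes the proof of Theorem \ref{main}, and so of Theorem \ref{btt}.

\subsection{Removing the factor 2}

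The factor $2$ appears because each part contains two dilates of an interval. If many dilates are available, then each part can make do with one.

\begin{lemma}\label{dilates}
Fix $M\ge2$. For all large $m$ there are an integer $k\sim\sqrt m$ and integers $g_1,\dots,g_M$ coprime to $m$ with the following property. If $i\ne j$, and $I$ and $J$ are sets of $k$ consecutive integers, then $\{g_ia+g_jb:a\in I,\ b\in J\}$ meets every residue class modulo $m$.
\end{lemma}

\begin{proof}
Let $\delta=1/(4M^2)$. For $i,j\in\{1,\dots,M\}$ put
\[
e_{ij}=\delta\max\{i,j\}\quad(i\ne j),\qquad
e_{jj}=\frac12+j\delta-\sum_{i\ne j}e_{ij}\ge\frac14 .
\]
For fixed $e>0$, fewer than $1/e$ primes greater than $m^e$ divide $m$. By the prime number theorem we can therefore choose distinct primes $p_{ij}\sim m^{e_{ij}}$ for $i\le j$, none of which divides $m$. Set $p_{ji}=p_{ij}$ and $g_j=\prod_{i=1}^M p_{ij}$, so that $g_j\sim m^{1/2+j\delta}$.

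For a pair $i<j$, the integers $u=g_j/p_{ij}$ and $v=g_i/p_{ij}$ are coprime, and they satisfy $u\sim\sqrt m$ and $v=o(\sqrt m)$. Let $k$ be the least integer with $k\ge\max\{u,\,v+m/u\}$ for all pairs. Then $k\sim\sqrt m$.

Now fix $i<j$. By translation we may assume that $I=J=\{0,\dots,k-1\}$. Given an integer $c$ with $uv\le c<uk$, choose $0\le a<u$ with $va\equiv c\pmod u$. Then $c=va+ub$ with $0\le b<k$. So the numbers $va+ub$ with $a\in I$ and $b\in J$ include $u(k-v)\ge m$ consecutive integers, and hence every residue modulo $m$. Multiplying by the unit $p_{ij}$ finishes the proof.
\end{proof}

As in \cite{TT}, we now identify the two sides of the bipartite graph. The pairs of parts that are missed will be joined using smaller graphs on new vertices, a device taken from \cite{BTT}.

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $\epsilon>0$ and $M\ge2$. Take $\kappa$, $q$, and $m$ as in the proof of Theorem \ref{main}, and take $k,g_1,\dots,g_M$ from Lemma \ref{dilates}. Let $G$ be the graph on $F\times\Z_m$ in which distinct vertices are adjacent when (\ref{adjacency}) holds. A copy of $H$ in $G$ would give one in $\cB$, by placing its two sides in $\cP$ and $\cL$. So $G$ is $H$-free.

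Partition $F$ into sets $F_1,\dots,F_M$ with $F_\ell=-F_\ell$ and $|F_\ell|\sim|F|/M$. For $x\in F_\ell$ and $0\le i<\lfloor m/k\rfloor$, call
\[
\{(x,g_\ell a):ik\le a<(i+1)k\}
\]
a part of \emph{type} $\ell$, and delete the vertices that lie in no part. The parts are disjoint and have size $k$. By (\ref{count}) there are more than $r$ of them, of which $R_\ell\sim(1+\epsilon)^{2t-1}r/M$ have type $\ell$. If $x$ and $y$ lie in different sets $F_\ell$, then $x+y\ne0$. Lemma \ref{dilates} therefore shows that any two parts of different types are joined.

For each $\ell$, take an $H$-free $(R_\ell,f(R_\ell,H))$-graph on new vertices, and add one of its parts to each part of type $\ell$. Every two parts are now joined. The resulting graph is a disjoint union of $H$-free graphs, so it is $H$-free. Bounding $f(R_\ell,H)$ by Theorem \ref{main}, we get
\[
f(r,H)\le k+\max_\ell f(R_\ell,H)\le(1+\epsilon)\left(1+2M^{-1/(2t-1)}+o(1)\right)\kappa .
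\]
Since $\epsilon$ and $M$ were arbitrary, $f(r,H)\le(1+o(1))\kappa$. If $t=2$, or if $t=3$ and $d=1$, then $s-t+1=d^{t-1}$ and this matches the lower bound in Theorem \ref{main}.
\end{proof}

\section{Concluding Remarks}\label{conclusion}

For all other $t$ and $d$, the constants in our upper and lower bounds differ. By (\ref{trivial}), a smaller constant in Theorem \ref{sharp} would require $K_{t,s}$-free graphs that are denser by a constant factor than the quotient norm graphs.

The partitions in Section \ref{proofs} depend on the fact that adjacency prescribes the sum of two coordinates in a cyclic group. They do not apply to an arbitrary extremal graph, and so they do not settle the conjecture of Axenovich and Martin for general bipartite $H$.

\end{document}
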